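\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}

\begin{document}
\title{Short Proofs for $\epsilon$-Recoverable Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A stationary process is $(\epsilon,k,l)$-recoverable if $k$ consecutive symbols have entropy at most $\epsilon$ given any value of the $l$ symbols on each side. Elishco and Barg showed that such a process of largest entropy rate meets this constraint with equality. We give a short proof for all parameters, which uses one mixture of measures and Gibbs' inequality. We then turn to their second principal result, that the largest rate exceeds the deterministic capacity by at least $\epsilon/(2l+k)$, and show by example that its published proof is invalid. We prove this bound in a few lines when the constraint is imposed on average. Under the original constraint we prove it only in part: for alphabets whose size is a $(k+l)$th power, where we find the exact optimum, and for other alphabets when $\epsilon$ exceeds an explicit threshold.
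\end{abstract}

\section{Introduction}
Suppose that every short block of a long sequence must be nearly determined by the symbols around it. Does the most informative such sequence use all the uncertainty that it is allowed? And how much more does it store than a sequence in which recovery is exact? These questions were raised by Elishco and Barg \cite{EB}, whose definitions we now recall.

Fix integers $k,l\ge1$ and an alphabet $Q$ of size $q\ge2$. All logarithms are to the base $q$, and $[m]=\{0,\dots,m-1\}$. Put
\[
n=2l+k,\qquad M=l+[k],\qquad N=[n]\setminus M,
\]
so that $M$ is the middle of the window $[n]$ and $N$ is its neighborhood.

\begin{definition}
A shift invariant subset of $Q^\Z$ is a \textbf{$(k,l)$-recoverable system} if there is a function $f$ such that $x_M=f(x_N)$ for all its elements $x$. Its \textbf{capacity} is $\lim_m\frac1m\log b_m$, where $b_m$ counts the words of length $m$ that occur in it. The largest capacity of such a system is denoted by $C=C_q(k,l)$.
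\end{definition}

We identify a stationary process $X=(X_i)_{i\in\Z}$ over $Q$ with its law $\mu$, and write $h(\mu)=\lim_m\frac1mH(X_{[m]})$ for its entropy rate.

\begin{definition}
For each $c\in Q^N$ with $\Pr(X_N=c)>0$ let $e_c(\mu)=H(X_M\mid X_N=c)$, and let $e(\mu)$ be the largest of these numbers. The measure $\mu$ is \textbf{$(\epsilon,k,l)$-recoverable} if $e(\mu)\le\epsilon$. The largest entropy rate of such a measure is denoted by $h^*(\epsilon)=h_q^*(\epsilon,k,l)$.\footnote{The maximum is attained. After multiplication by $\Pr(X_N=c)$, each constraint is a non-strict inequality between continuous functions of $\mu$, so the feasible set is compact. By \eqref{eq:rate} below, $h$ is upper semicontinuous.}
\end{definition}

Recoverable systems are an infinite counterpart of storage codes on graphs \cite{Maz}. They have since been studied on lines and grids \cite{BEGWY} and on the triangular lattice \cite{BKW}. The average $\bar e(\mu)=H(X_M\mid X_N)$ of the numbers $e_c(\mu)$ is a finite-window form of the erasure entropy of Verd\'u and Weissman \cite{VW}.

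The paper \cite{EB} has two principal results on recoverable measures, and we know of no later proof of either. The first is the characterization of maximizers announced in its introduction, which we take as the main theorem.

\begin{theorem}[{\cite[Thm.~IV.7]{EB}}]\label{th:main}
Let $0<\epsilon\le k$, and let $\mu$ be an $(\epsilon,k,l)$-recoverable measure with $h(\mu)=h^*(\epsilon)$. Then $H(X_M\mid X_N=c)=\epsilon$ for some $c$.
\end{theorem}

The assumption $\epsilon\le k$ is tacit in \cite{EB}. It is necessary, because $k$ symbols have entropy at most $k$. The second result \cite[Thm.~IV.18]{EB} is the inequality
\begin{equation}\label{eq:EB}
h^*(\epsilon)\ge C+\frac{\epsilon}{2l+k}.
\end{equation}
Here too only $\epsilon\le k$ is at issue: beyond that point $h^*(\epsilon)=1$, and \eqref{eq:EB} eventually fails.

In Sec.~\ref{sec:max} we prove Theorem~\ref{th:main} in full. Sec.~\ref{sec:con} is devoted to \eqref{eq:EB}, and there \emph{we fall short of the statement in \cite{EB}}. We prove it for all parameters with $\bar e$ in place of $e$, and we prove it as stated in the range given in Corollary~\ref{cor:range}. Example~\ref{ex:gap} shows that the argument in \cite{EB} does not establish the general case. The remaining theorem proved in \cite{EB}, a bound on $C_q(1,1)$, is given a short proof in the Appendix. No result of \cite{EB} is used in our proofs.

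\section{Entropy-maximizing measures}\label{sec:max}
We need only textbook facts \cite[Chs.~2, 4]{CT}. For a stationary process,
\begin{equation}\label{eq:rate}
h(\mu)=\inf_{m\ge0}H(X_m\mid X_{[m]}),
\end{equation}
and the $m$th term equals $h(\mu)$ if the process is Markov with memory $m$. Further, $h(\mu)<1$ unless $\mu$ is uniform i.i.d. Finally, Gibbs' inequality states that $\E[-\log K(B\mid A)]\ge H(B\mid A)$ for any finite-valued random variables $A,B$ and any transition kernel $K$.

The proof in \cite{EB} follows Burton and Steif \cite{BS}. It resamples sparsely placed blocks, averages over shifts, and compares entropies conditioned on the infinite past using the Kolmogorov--Sinai theorem. We start instead from an informal suggestion of an anonymous reviewer, recorded in \cite[Remark~IV.8]{EB}: mix $\mu$ with a little of the uniform measure. This suggestion is not yet a proof. If $\mu$ omits a neighborhood $c$, then the mixture has $e_c=k$, however little is added. In that event we mix with a measure of \emph{low} entropy and pass to the usual Markov approximation. The rate still increases, for the familiar reason that $-x\log x$ has infinite slope at zero.

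\begin{IEEEproof}[Proof of Theorem~\ref{th:main}]
Suppose that $e(\mu)<\epsilon$. The uniform i.i.d.\ measure has $e=k\ge\epsilon$, so $h(\mu)<1$. Choose an i.i.d.\ measure $\pi$ with positive letter probabilities as follows.
\begin{enumerate}
\item[$(i)$] If $\mu(w)>0$ for all $w\in Q^n$, let $\pi$ be uniform.
\item[$(ii)$] Otherwise, let $\pi$ have entropy at most $\epsilon/k$ per letter, so that $e(\pi)\le\epsilon$.
\end{enumerate}
For $0<s<1$ put
\[
P_s=(1-s)\mu+s\pi,\qquad K_s(a\mid u)=\frac{P_s(ua)}{P_s(u)}\quad(u\in Q^{n-1},\ a\in Q).
\]
As $P_s$ is shift invariant, its marginal on $Q^{n-1}$ is a stationary distribution for the transitions $K_s$. Let $\nu_s$ be the resulting stationary Markov measure. It agrees with $P_s$ on words of length $n$.

For small $s$ the measure $\nu_s$ is $(\epsilon,k,l)$-recoverable. Indeed, if $c$ has positive probability under $\mu$, then $e_c(\nu_s)\to e_c(\mu)<\epsilon$ as $s\to0$. If it does not, then we are in case $(ii)$ and $e_c(\nu_s)=e_c(\pi)\le\epsilon$.

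Writing $K_s$ for $K_s(X_{n-1}\mid X_{[n-1]})$, we have
\[
h(\nu_s)=(1-s)\,\E_\mu[-\log K_s]+s\,\E_\pi[-\log K_s].
\]
By Gibbs' inequality and \eqref{eq:rate}, the first expectation is at least $h(\mu)$, and in case $(i)$ the second is at least $1$.

In case $(ii)$ there are $u\in Q^{n-1}$ and $a\in Q$ with $\mu(u)>0=\mu(ua)$. Otherwise we could start from an $(n-1)$-word of positive probability, repeatedly append any letter and drop the first one, and conclude that all $n$-words have positive probability. For this pair $K_s(a\mid u)\to0$ as $s\to0$. The second expectation is at least $-\pi(ua)\log K_s(a\mid u)$, so it tends to infinity.

In both cases $h(\nu_s)\ge(1-s)h(\mu)+s>h(\mu)$ for small $s$, contrary to the maximality of $h(\mu)$.
\end{IEEEproof}

\section{Constructions of recoverable measures}\label{sec:con}

\subsection{The block construction}
To derive \eqref{eq:EB}, the authors of \cite{EB} cut an optimal deterministic system into blocks of length $n$ and send the middle of each block through a symmetric channel. They then take a stationary Markov measure $\eta$ whose law on $n$ consecutive symbols is that of one noisy block, and claim that $h(\eta)\ge C+\epsilon/n$ \cite[Prop.~IV.17]{EB}. The reason given is that Markov approximation does not lower the rate. This is true of stationary processes, but the block process is in general invariant only under shifts by multiples of $n$, and the claim can fail.

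\begin{example}\label{ex:gap}
{\rm Let $k=l=1$ and $Q=[3]^2$, and put $X_i=(A_i,A_{i+1})$, where the $A_i$ are independent and uniform on $[3]$. This process is exactly recoverable and has rate $1/2$, which is optimal by Theorem~\ref{th:exact} below. Under $\eta$, three consecutive symbols are distributed as $(X_0,W,X_2)$, where $W$ equals $X_1$ with probability $1-\delta$ and each other letter with probability $\delta/8$. Here $\epsilon=H(W\mid X_1)=\delta\log(1/\delta)+O(\delta)$. By \eqref{eq:rate},
\[
h(\eta)\le H(X_2\mid X_0,W)=\tfrac12+H(A_2\mid X_0,W).
\]
The event that the first component of $W$ differs from $A_1$ is determined by $(X_0,W)$. It has probability $6\delta/8$, so it contributes $O(\delta)$ to the last entropy. Given the complementary event, the second component of $W$ differs from $A_2$ with probability $\delta/4+O(\delta^2)$. Fano's inequality now gives
\[
h(\eta)\le\tfrac12+\tfrac{\delta}{4}\log\tfrac1\delta+O(\delta)=\tfrac12+\big(\tfrac14+o(1)\big)\epsilon,
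\]
which is less than $C+\epsilon/3$ for small $\delta$.}
\end{example}

The example refutes the proposition, not the inequality \eqref{eq:EB} itself.

\subsection{Recovery on average}
Stationarity is preserved if we add noise to every symbol. This gives the bound \eqref{eq:EB} under the averaged constraint, whose study was posed as a problem in \cite[Sec.~V-B]{EB}. The proof uses the standard identity $H(X+Z)-H(X)=I(Z;X+Z)$ for independent $X$ and $Z$; see \cite{MST,Taati} for its use in symbolic dynamics.

Every recoverable system is contained in the shift of finite type formed by all sequences that obey its recovery function, and a shift of finite type carries a stationary measure whose rate equals its capacity \cite{Parry}. There are finitely many recovery functions, so there is a stationary process $X$ with
\begin{equation}\label{eq:parry}
h(X)=C,\qquad H(X_M\mid X_N)=0.
\end{equation}

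\begin{theorem}\label{th:avg}
For all $q,k,l$ and $0\le\epsilon\le k$ there is a stationary process $Y$ with $\bar e(Y)=\epsilon$ and $h(Y)\ge C+\epsilon/(2l+k)$.
\end{theorem}

\begin{IEEEproof}
Identify $Q$ with $\Z/q\Z$. Let $Y=X+Z$, where $X$ satisfies \eqref{eq:parry} and $Z$ is i.i.d.\ and independent of $X$. As the law of $Z_0$ moves from a point mass to the uniform law, $\bar e(Y)$ moves continuously from $0$ to $k$, so we can make it equal to $\epsilon$. Put
\[
D_m=H(Y_{[m]})-H(X_{[m]})=mH(Z_0)-H(Z_{[m]}\mid Y_{[m]}).
\]
Since $H(Y_N)\ge H(Y_N\mid Z_N)=H(X_N)=H(X_{[n]})$, we have $D_n\ge H(Y_{[n]})-H(Y_N)=\epsilon$. The sequence $H(Z_{[m]}\mid Y_{[m]})$ is subadditive, so $D_{rn}\ge rD_n\ge r\epsilon$. Divide by $rn$ and let $r\to\infty$.
\end{IEEEproof}

\subsection{Recovery from every neighborhood}
The numbers $e$ and $\bar e$ coincide when the process is invariant under a group of translations that acts transitively on the neighborhoods. We obtain such a process by diagonal interleaving, a standard device for streaming codes \cite{MT}, which for $k=l=1$ reduces to the edge covering construction used in \cite{EB}.

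We need the following result of Hollmann and Tolhuizen \cite[Sec.~2]{HT}: \emph{over every finite field, and for all $1\le l\le p$, there is a linear code of length $p$ and dimension $l$ in which any $l$ cyclically consecutive coordinates determine the codeword.} Put
\[
p=k+l,\qquad t=\lfloor q^{1/p}\rfloor,\qquad \theta=p\log t\in[0,1].
\]

\begin{theorem}\label{th:exact}
For $0\le\epsilon\le k$,
\[
\frac{l\theta+\epsilon}{k+l}\le h^*(\epsilon)\le\frac{l+\epsilon}{k+l}.
\]
In particular, $h^*(\epsilon)=(l+\epsilon)/(k+l)$ if $q$ is a $(k+l)$th power.
\end{theorem}

\begin{IEEEproof}
By \eqref{eq:rate} and the chain rule, every stationary process $Y$ satisfies
\begin{equation}\label{eq:chain}
p\,h(Y)\le H(Y_{[n]}\mid Y_{[l]})=H(Y_{p+[l]}\mid Y_{[l]})+\bar e(Y),
\end{equation}
with equality if $Y$ is Markov with memory $l$. This gives the upper bound. If $\epsilon\ge k\theta$, then $\epsilon/k\ge(l\theta+\epsilon)/p$, and an i.i.d.\ process of rate $\epsilon/k$ gives the lower bound. So let $\epsilon<k\theta$; in particular, $t\ge2$.

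Let $A$ be a product of prime fields with $|A|=t$. A product of the codes quoted above is a subgroup $G\subset A^p$ that projects bijectively onto any $l$ cyclically consecutive coordinates. Hence $G$ is defined by $k$ equations $v_j=L_j(v_{j-l},\dots,v_{j-1})$, $l\le j<p$, where the maps $L_j$ are additive. Define a random vector $V\in A^p$ by taking $V_{[l]}$ uniform and
\[
V_j=L_j(V_{j-l},\dots,V_{j-1})+Z_j,\qquad l\le j<p,
\]
where the $Z_j$ are independent of each other and of $V_{[l]}$, and $H(Z_j)=\epsilon/(kp)\le\log t$. Take independent copies $V^{(i)}$, $i\in\Z$, view $A^p$ as a subset of $Q$, and put
\[
Y_i=\big(V^{(i)}_0,V^{(i-1)}_1,\dots,V^{(i-p+1)}_{p-1}\big).
\]
The symbol $Y_i$ consists of $l$ new uniform elements of $A$ and $k$ new noise variables, the latter translated by functions of $Y_{i-l},\dots,Y_{i-1}$. Thus $Y$ is stationary and Markov with memory $l$, and $h(Y)=(l\theta+\epsilon)/p$. It remains to show that $e(Y)=\epsilon$.

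Let $U$ be the same process with all $Z_j=0$, so that every $V^{(i)}$ lies in $G$. The coordinates of $V^{(i)}$ appear at the times $i+[p]$. If this interval meets $M$, then its $l$ elements whose residues modulo $p$ lie in $[l]$ all belong to $N$. They carry $l$ cyclically consecutive coordinates of $V^{(i)}$, which determine it. Hence $\bar e(U)=0$, and \eqref{eq:chain} gives $H(U_{p+[l]}\mid U_{[l]})=l\theta$, the largest possible entropy of $l$ letters of $A^p$. By stationarity, $U_N$ is uniform on $(A^p)^N$.

The law of $V$ is unchanged by adding an element of $G$, so the law of $Y$ is unchanged by adding any realization of $U$. Therefore $Y_N$ is uniform on $(A^p)^N$ and $e_c(Y)$ does not depend on $c$. Now \eqref{eq:chain} gives $e(Y)=\bar e(Y)=p\,h(Y)-l\theta=\epsilon$.
\end{IEEEproof}

\begin{corollary}\label{cor:range}
Inequality \eqref{eq:EB} holds whenever $(2l+k)(1-\theta)\le\epsilon\le k$.
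\end{corollary}

\begin{IEEEproof}
By \eqref{eq:parry} and Theorem~\ref{th:exact}, $C\le h^*(0)\le l/p$. Hence
\[
h^*(\epsilon)-C-\frac\epsilon n\ge\frac{l\theta+\epsilon}{p}-\frac lp-\frac\epsilon n=\frac lp\Big(\frac\epsilon n-(1-\theta)\Big)\ge0.
\]
\end{IEEEproof}

The threshold $(2l+k)(1-\theta)$ is zero when $q$ is a $(k+l)$th power, and it tends to zero as $q\to\infty$ with $k,l$ fixed. For small alphabets the range may be empty.

\section{Concluding remarks}
We have neither a proof nor a counterexample for \eqref{eq:EB} for general $q$ and small $\epsilon$. Theorem~\ref{th:main}, together with \eqref{eq:parry}, does give the strict inequality $h^*(\epsilon)>C$ for all $q,k,l$ and $0<\epsilon\le k$. The obstacle to extending Theorem~\ref{th:avg} is that the noise may leave much more than the average uncertainty at neighborhoods that are rare or absent in the deterministic system. It would therefore be useful to know how unevenly a system of maximum capacity can use its neighborhoods.

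\appendix
We prove the bound of \cite[Thm.~III.16]{EB}: \emph{if $q=t^2-r$ with $t\ge2$ and $0\le r\le t$, then}
\[
C_q(1,1)\ge\log\lambda,\qquad \lambda=\tfrac12\Big(t-1+\sqrt{(t-1)^2+4(t-r)}\Big).
\]
The system is the truncated de Bruijn system of \cite{EB}, presented on $t$ vertices rather than $q$.

Take the directed graph on $[t]$ with all $t^2$ arcs, loops included, and delete the $r$ arcs $(t-1,j)$ with $j\ge t-r$. Use the remaining $q$ arcs as letters. The bi-infinite walks form a $(1,1)$-recoverable system, since the two neighbors of an arc reveal its endpoints.

Put $\xi=\lambda-t+1$. Then $0\le\xi\le1$ and $\lambda\xi=t-r$, and $\xi=1$ when $r=0$. So the adjacency matrix $B$ and the vector $v=(1,\dots,1,\xi)^T$ satisfy $Bv=\lambda v$. From $(B^mv)_0=\lambda^m$ we get at least $\lambda^m$ walks of length $m$ that start at $0$ and end in the support of $v$. Every vertex of this support, including $0$, has an arc to $0$, so all these walks extend to bi-infinite ones. The capacity is therefore at least $\log\lambda$.

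\end{document}
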